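\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the fibration criterion for augmented links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao proved that the standard surface of a flat augmented link is a fiber exactly when a certain planar graph is a tree. We give a short proof that uses no fundamental groups. Up to Hopf plumbing, the surface is the complement of the graph in the projection sphere, with twisted bands attached. For a tree it is therefore a plumbing of Hopf bands, and for any other graph its Seifert form is degenerate. The same picture yields Gir\~ao's theorems on Dehn filling and on locally alternating augmented links.
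\end{abstract}

\maketitle

\section{Introduction}

A \textit{Seifert surface} for an oriented link $K\subset S^3$ is a compact, connected, oriented surface $S$ with oriented boundary $K$. It is a \textit{fiber}, and $K$ is \textit{fibered}, when the interior of $S$ is a fiber of a bundle $S^3-K\to S^1$.

Two classical theorems help to recognize fibers. Stallings \cite{St1,St2} characterized them by the condition that pushing off induces an isomorphism $\pi_1(S)\to\pi_1(S^3-S)$. He also showed that plumbing two fibers gives a fiber \cite{St2}, and Gabai \cite{Ga} proved the converse for all Murasugi sums. For several kinds of surfaces read from a diagram, being a fiber is equivalent to some graph being a tree. For homogeneous state surfaces this is due to Futer--Kalfagianni--Purcell \cite{FKP}, with a short proof by Futer \cite{Fu}. Gir\~ao--Nogueira--Salgueiro \cite{GNS} treated alternating states. For general state surfaces, Gir\~ao--Purcell \cite{GP} gave an algorithm based on Stallings folds.

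This paper concerns the tree criterion for flat augmented links, due to Gir\~ao \cite{Gi}. His proof first removes some of the crossing circles by Gabai's theorem. It then chooses free bases for the fundamental groups of the surface and of its complement, and computes the push-off map in these bases. Two inductions over the tree show that this map is onto, and the proof ends with the Hopfian property of free groups and Stallings' criterion.

We replace this computation with one observation. What is left after the first step is the complement of the graph in the projection sphere, together with two oppositely twisted bands across each edge. The complement of a tree is a disk, and this settles one direction. The Seifert form is a sum with one term for each band, and this settles the other. The only theorem on fibrations that we quote is that plumbing a Hopf band onto a fiber gives a fiber.

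\section{Augmented links and main results}

Augmented links go back to Adams \cite{Ad}; see \cite{Pu} for a survey. A \textit{flat augmented link} $L$ consists of disjoint simple closed curves in the projection plane and of small \textit{crossing circles}, each of which encircles two parallel strands. We fix a diagram in which the crossing circles bound disjoint closed disks, called \textit{ovals}. In each oval we draw the two strands vertically, with the circle passing over both at the top and under both at the bottom, as in Figure \ref{fig}(a),(b).

The diagram determines a checkerboard Seifert surface $S_L$ and a graph $G_B(L)$, both recalled in section \ref{setup}. The main theorem of \cite{Gi} is the equivalence of (i) and (iii) below.

\begin{thm}\label{main}
For a flat augmented link $L$ with $n$ crossing circles, the following are equivalent.
\begin{itemize}
\item[(i)] $G_B(L)$ is a tree.
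\item[(ii)] $S_L$ is obtained from a disk by plumbing $2n$ Hopf bands.
\item[(iii)] $S_L$ is a fiber.
\item[(iv)] The Seifert form of $S_L$ has nonzero determinant.
\end{itemize}
\end{thm}

The method also gives the other two theorems of \cite{Gi}.

\begin{thm}\label{filling}
Suppose $G_B(L)$ is a tree. Choose any set of crossing circles and fill each of them with slope $+1$ or $-1$. The resulting link is fibered.
\end{thm}

A \textit{locally alternating augmented link} $L_a$ comes from $L$ by switching, in every oval, either the two left crossings or the two right crossings.

\begin{thm}\label{alt}
If the diagram of $L$ is connected, then $L_a$ has an orientation for which it is fibered.
\end{thm}

\begin{remark}
We keep two ideas from \cite{Gi}. One is to deplumb two Hopf bands at each $A$-circle. The other is to obstruct fibering in first homology: the two null classes in section \ref{proof} are the ones Gir\~ao uses. What differs is the description of the surface in Lemma \ref{model}, which makes the free groups unnecessary, and the use of determinants in place of Gabai's theorem. No result of \cite{Gi} is assumed.
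\end{remark}

Section \ref{plumbing} collects standard facts on Hopf plumbing, and section \ref{setup} describes $S_L$. Theorem \ref{main} is proved in section \ref{proof}. Theorems \ref{filling} and \ref{alt} are proved in sections \ref{sec_filling} and \ref{sec_alt}.

\section{Hopf plumbing}\label{plumbing}

A \textit{Hopf band} is an unknotted annulus with one full twist, in either sense.

\begin{definition}
Let $\alpha$ be a properly embedded arc in a Seifert surface $T'$. At the ends of $\alpha$ attach a band that runs parallel to $\alpha$, just to one side of $T'$, and is twisted so that it forms a Hopf band with a neighborhood of $\alpha$. The new surface $T$ is obtained from $T'$ by \textit{plumbing a Hopf band}.
\end{definition}

\begin{thm}[Stallings \cite{St2}]\label{stallings}
A surface obtained from a fiber by plumbing a Hopf band is a fiber.
\end{thm}

The \textit{Seifert form} on $H_1(T)$ is $V(x,y)=\operatorname{lk}(x^+,y)$, where $x^+$ is $x$ pushed off to the positive side of $T$. Write $\det T$ for its determinant, which is $1$ for a disk.

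\begin{lem}\label{det}
A fiber has determinant $\pm1$. Plumbing a Hopf band changes the determinant of a Seifert surface at most by a sign.
\end{lem}

\begin{proof}
If $T$ is a fiber, then $S^3-T\cong\operatorname{int}T\times(0,1)$, so $x\mapsto x^+$ is an isomorphism $H_1(T)\to H_1(S^3-T)$. The linking pairing between these groups is unimodular by Alexander duality.

For a plumbing, $H_1(T)=H_1(T')\oplus\mathbb{Z}h$, where $h$ is the core of the Hopf band. We have $V(h,h)=\pm1$, and one of the two push-offs of $h$ lies in a ball disjoint from $T'$. So the Seifert matrix is block triangular and $\det T=\pm\det T'$.
\end{proof}

Diagrams are drawn on the projection sphere $\Sigma$. A checkerboard surface consists of the black regions of a diagram, joined by a half-twisted band at each crossing. A bigon is a \textit{clasp} if each of its edges passes over at one corner and under at the other. Equivalently, the half twists at its two corners have the same sense. The next lemma is well known; compare \cite[Proposition 5.1]{GHY} and \cite{GNS,GP}.

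\begin{lem}\label{clasp}
Let $T$ be a checkerboard Seifert surface with a white clasp $W$. Let $T'$ be $T$ with the band at one corner of $W$ deleted. Then $T$ is obtained from $T'$ by plumbing a Hopf band.
\end{lem}

\begin{proof}
Let $\alpha\subset T'$ be the arc across the band at the other corner. Slide the feet of the deleted band along the edges of $W$ to the ends of $\alpha$, sweeping the band across $W$. It now runs parallel to $\alpha$ on one side of $T'$. The annulus it forms with a neighborhood of $\alpha$ is isotopic to the annulus in $T$ that surrounds $W$. That annulus is unknotted and has two half twists of the same sense.
\end{proof}

A \textit{chord} of a disk $\Delta\subset\Sigma$ is an arc in $\Sigma$ that meets $\partial\Delta$ exactly in its endpoints. It may lie inside or outside $\Delta$. The following surfaces are examples of Rudolph's baskets \cite{Ru}; see also Hironaka \cite{Hi}.

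\begin{lem}\label{chords}
Take $k$ disjoint chords of a disk $\Delta\subset\Sigma$. Along each of them attach to $\Delta$ a band with one full twist, in either sense, placing it just above $\Delta$ if the chord is inside. The result is obtained from $\Delta$ by plumbing $k$ Hopf bands. In particular it is a fiber.
\end{lem}

\begin{proof}
The bands along inside chords are plumbed by definition, so we may remove them. What remains is a checkerboard surface with two crossings on each band. An outermost chord in the disk $\Sigma-\operatorname{int}\Delta$ cuts off a white clasp, whose corners are the crossings on its band. By Lemma \ref{clasp}, cutting this band undoes a Hopf plumbing. Retract the two stubs into $\Delta$ and repeat. A disk is a fiber, so the last claim follows from Theorem \ref{stallings}.
\end{proof}

\section{Set up}\label{setup}

We use the terminology of \cite{Gi}. Color the regions of the diagram of $L$ in checkerboard fashion, with the unbounded region white. The \textit{standard surface} $S_L$ is the resulting checkerboard surface. Every crossing joins a black region inside an oval to one outside the ovals. We may therefore orient $S_L$ so that the outside regions face up and the inside regions face down.

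Being a Seifert surface, $S_L$ is assumed connected, as it is whenever the diagram is connected. This assumption is implicit in \cite{Gi}. It is also necessary, since two diagrams whose graphs are trees, placed side by side, give a tree and a disconnected surface. It implies that every white region is a disk in $\Sigma$, because an essential curve in a white region would separate $S_L$.

Each oval is divided into a square and two clasps. The clasps are mirror images, so they twist in opposite senses. A crossing circle is an \textit{$A$-circle} if its clasps are white, and a \textit{$B$-circle} if they are black. The white regions outside the ovals are the \textit{$C$-regions}. The graph $G_B(L)$ has a vertex for each $C$-region and an edge for each $B$-circle, joining the $C$-regions to its left and right. Loops and multiple edges are allowed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
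\def\strands{
 \draw[thick] (-.5,1.1)--(-.5,.54) (-.5,.32)--(-.5,-1.1);
 \draw[thick] (.5,1.1)--(.5,.54) (.5,.32)--(.5,-1.1);
 \draw[thick] (-53:1 and .5) arc (-53:233:1 and .5);
 \draw[thick] (247:1 and .5) arc (247:293:1 and .5);}
\begin{scope}
 \fill[black!22,even odd rule] (-.5,-1.1) rectangle (.5,1.1)
   (0,0) ellipse (1 and .5);
 \strands
 \draw[dashed] (-1.4,0)--(1.4,0);
 \fill (-1.4,0) circle (.06) (1.4,0) circle (.06);
 \node at (0,-1.55) {(a)};
\end{scope}
\begin{scope}[xshift=3.6cm]
 \fill[black!22,even odd rule] (-1.5,-1.1) rectangle (-.5,1.1)
   (.5,-1.1) rectangle (1.5,1.1) (0,0) ellipse (1 and .5);
 \strands
 \node at (0,-1.55) {(b)};
\end{scope}
\begin{scope}[xshift=7.2cm]
 \fill[black!22,even odd rule] (-1.5,-1.1) rectangle (1.5,1.1)
   (-.9,-1.1) parabola bend (0,.45) (.9,-1.1) -- cycle
   (-.9,1.1) parabola bend (0,-.45) (.9,1.1) -- cycle;
 \draw[thick] (-.9,-1.1) parabola bend (0,.45) (.9,-1.1);
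 \foreach \s/\t in {-0.9/-0.54,-0.43/0.43,0.54/0.9}
   {\draw[thick] plot[domain=\s:\t] (\x,{-0.45+1.9136*(\x)*(\x)});}
 \node at (0,-1.55) {(c)};
\end{scope}
\begin{scope}[xshift=10.8cm]
 \fill[black!22,even odd rule] (-1.5,-1.1) rectangle (1.5,1.1)
   (-.9,-1.1) parabola bend (0,-.35) (.9,-1.1) -- cycle
   (-.9,1.1) parabola bend (0,.35) (.9,1.1) -- cycle;
 \draw[thick] (-.9,-1.1) parabola bend (0,-.35) (.9,-1.1);
 \draw[thick] (-.9,1.1) parabola bend (0,.35) (.9,1.1);
 \node at (0,-1.55) {(d)};
\end{scope}
\end{tikzpicture}
\caption{(a) A $B$-circle and its edge; (b) an $A$-circle; (c) the two bottom bands deleted; (d) the square turned over.}
\label{fig}
\end{figure}

Draw $G_B(L)$ in $\Sigma$, with each edge running horizontally through its oval. The closed $C$-regions are disjoint disks, and the ovals of the $B$-circles are attached to them along their left and right arcs. Together they form a regular neighborhood $N$ of $G_B(L)$. Put
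\[
\Delta=\Sigma-\operatorname{int}N .
\]
This is the union of the closed black regions outside the ovals and the ovals of the $A$-circles. Let $F$ be the surface obtained from $\Delta$ by attaching two parallel bands across each edge of $G_B(L)$, one with a right-handed and one with a left-handed full twist, as in Figure \ref{fig}(a).

\begin{lem}\label{model}
$S_L$ is obtained from $F$ by plumbing two Hopf bands for each $A$-circle.
\end{lem}

\begin{proof}
The two surfaces agree away from the $A$-circles, since the black clasps of a $B$-circle are the two twisted bands of $F$. At an $A$-circle, delete the bands at the two bottom crossings. By Lemma \ref{clasp} this undoes two Hopf plumbings. The black square is now attached only at the top crossings, as in Figure \ref{fig}(c). The same strand passes over at both, so their half twists cancel when we turn the square over. This leaves a flat strip joining the black regions to the left and right of the oval, as in Figure \ref{fig}(d). That strip is the part of $\Delta$ given by the oval.
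\end{proof}

\section{Proof of theorem \ref{main}}\label{proof}

\noindent(i)$\Rightarrow$(ii). If $G_B(L)$ is a tree, then $N$ is a disk, and hence so is $\Delta$. The bands of $F$ follow disjoint chords of $\Delta$, two for each $B$-circle. Lemmas \ref{chords} and \ref{model} give (ii).

\medskip
\noindent(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). These follow from Theorem \ref{stallings} and Lemma \ref{det}.

\medskip
\noindent(iv)$\Rightarrow$(i). By Lemmas \ref{det} and \ref{model}, $\det S_L=\pm\det F$. Suppose $G_B(L)$ is not a tree. It is enough to find a nonzero $x\in H_1(F)$ with $V(x,y)=0$ for all $y\in H_1(F)$.

Orient the core of each band $b$ of $F$ in any way, and let $x_b$ be the algebraic number of times a class $x$ runs through $b$. Put $\varepsilon_b=1$ if the twist in $b$ is right-handed and $\varepsilon_b=-1$ otherwise. Then
\begin{equation}\label{form}
V(x,y)=\sum_b\varepsilon_b\,x_b\,y_b .
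\end{equation}
To see this, represent $x$ and $y$ by curves that run through the bands parallel to their cores, and count the crossings at which $x^+$ passes under $y$. There are none over $\Delta$, which is flat and faces up. In the full twist of $b$, each strand of $x^+$ passes once under each strand of $y$, with sign $\varepsilon_b$ times the product of their directions.

\medskip
\textbf{Case 1.} \textit{$G_B(L)$ is disconnected.} Then $N$ is disconnected, so its complement $\Delta$ in the sphere carries a nonzero class $x\in H_1(\Delta)$. Attaching bands keeps $x$ nonzero. Every $x_b$ is zero, so $V(x,y)=0$ for all $y$ by \eqref{form}.

\medskip
\textbf{Case 2.} \textit{$G_B(L)$ contains a simple closed curve $\gamma$.} Orient the bands that cross $\gamma$ from its left side to its right side. For each edge of $\gamma$, take the loop around its white square that goes forward through the right-handed band and back through the left-handed one. Let $x$ be the sum of these loops. Then $x_b=\varepsilon_b$ if $b$ crosses $\gamma$, and $x_b=0$ otherwise. So $x\neq0$, and \eqref{form} gives
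\[
V(x,y)=\sum_{b\text{ crosses }\gamma}y_b .
\]
As $\gamma$ misses $\Delta$, this is, up to sign, the algebraic intersection number of $\gamma$ with the projection of $y$ to $\Sigma$. It is zero because $\Sigma$ is a sphere. \qed

\section{Dehn filling on crossing circles}\label{sec_filling}

\begin{proof}[Proof of Theorem \ref{filling}]
Filling a crossing circle with slope $\pm1$ deletes it and puts a full twist in the two strands it encircles. Call the resulting link $K$, with the orientation inherited from $L$.

Since $G_B(L)$ is a tree, $\Delta$ is a disk. Its oriented boundary agrees with $K$ outside the ovals, and meets each oval in the top and bottom sides of the square. A vertical arc joining these sides is a chord of $\Delta$, inside for an $A$-circle and outside for a $B$-circle. In both cases, attaching a fully twisted band along the chord replaces the two horizontal boundary arcs by a vertical full twist.

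At each filled circle attach one such band, twisted in the sense given by the filling. At each unfilled circle attach two parallel bands with opposite twists, which recreates the crossing circle. The two possible orders of the twists give its two orientations, as one sees by tilting the circle through its position perpendicular to the strands. Choose the order that matches $K$. The surface we have built has boundary $K$, and it is a fiber by Lemma \ref{chords}.
\end{proof}

\section{Locally alternating augmented links}\label{sec_alt}

We use Conway's notation \cite{Co}. The tangles $[0]$ and $[\infty]$ consist of two horizontal and two vertical arcs, $[k]$ has $k$ horizontal half twists, and $[\pm\frac12]$ is a vertical full twist. Tangles are added by placing them side by side. Rational tangles with the same fraction are isotopic relative to their endpoints, so for $\varepsilon=\pm1$ we have
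\[
[\tfrac{\varepsilon}{2}]=[-\tfrac{\varepsilon}{2}]+[\varepsilon]=[\varepsilon]+[-\tfrac{\varepsilon}{2}].
\]

\begin{proof}[Proof of Theorem \ref{alt}]
The two clasps in an oval of $L_a$ have the same sense. The tangle there is therefore
\[
[\tfrac{\varepsilon}{2}]+[\tfrac{\varepsilon}{2}]
=[-\tfrac{\varepsilon}{2}]+[2\varepsilon]+[-\tfrac{\varepsilon}{2}].
\]
The left side arises from $[0]$ by attaching fully twisted bands along two disjoint vertical arcs. The right side arises from $[0]+[\infty]+[0]=[\infty]$ by attaching such bands along three disjoint arcs, two vertical and one horizontal. Hence we may replace each oval by whichever of $[0]$ and $[\infty]$ we like, and recover $L_a$ by attaching fully twisted bands along disjoint arcs in $\Sigma$.

Choose the replacements so that they give as few closed curves as possible. If there were more than one curve, two different curves would pass through some oval, because the diagram is connected. Changing the choice there would merge them. So there is a single curve, and it bounds a disk in $\Sigma$ of which all our arcs are chords. By Lemma \ref{chords}, $L_a$ bounds a fiber.
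\end{proof}

\end{document}
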